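\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\st}{\operatorname{st}}
\newcommand{\FNP}{F_{N\to P}}
\newcommand{\FSP}{F_{S\to P}}

\title{Lexicographic probability, nonstandard probability,\\ and doubling sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonstandard probability spaces (NPS's) that are equivalent to lexicographic probability systems (LPS's) are characterized, over arbitrary state spaces. An NPS is equivalent to an LPS iff there is no infinite sequence of favorable bets, none of which ever pays more than $1$, each worth at least twice the previous one. Equivalence to a countably additive LPS is characterized by allowing certain unbounded caps in place of the constant $1$. Monotone continuity suffices for countable additivity up to length $\omega$, but not at length $\omega+1$; on the Borel sets of $[0,1]$, no condition that forbids a class of sequences of bets gives a characterization. The NPS's that correspond to Popper spaces are also identified. These results answer a question of Halpern.
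\end{abstract}

\section{Introduction}

An agent may regard an event as infinitely less likely than another without regarding it as impossible. One way to model this is by a \emph{lexicographic probability system} (LPS), a well-ordered list of probability measures in which later measures break the ties left by earlier ones \cite{BBD}. Another is by a \emph{nonstandard probability space} (NPS), in which probabilities may be infinitesimal. A third is by a \emph{Popper space}, in which conditional probabilities are given directly. Such models are used in the epistemic analysis of games, where the space of types is typically infinite even if the game is not (see, for example, \cite{BFK}).

Halpern \cite{Hal} compared the three models, calling two of them equivalent if they rank random variables in the same way. Strengthening a result of Blume, Brandenburger, and Dekel \cite{BBD}, he showed that LPS's and NPS's coincide up to equivalence on a finite state space. On an infinite space, he showed that every LPS is equivalent to an NPS, and gave two counterexamples to the converse. He mentions, without stating it, a technical condition for the converse to hold, and he leaves open the problem of finding a natural characterization of the NPS's that are equivalent to LPS's and to Popper spaces \cite[Section 7]{Hal}. This paper gives such characterizations, with and without countable additivity, and with no restriction on the state space, the field of values, or the length of the LPS.

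The basic answer involves a pattern familiar from the St.~Petersburg game. Call a sequence of bets \emph{doubling} if the first has positive expected value and each of the others is worth at least twice its predecessor. I show that an NPS is equivalent to an LPS iff it has no doubling sequence whose payoffs are all at most $1$. Only the gains are capped; the losses may grow from one bet to the next. Both of Halpern's counterexamples contain such a sequence, and the theorem says that there is no other obstruction.

For countably additive LPS's, the constant cap has to be relaxed. On a countable space, the condition is that for some function $Z$ tending to infinity there is no doubling sequence lying below $Z$. On a general space, convex sets of caps take the place of $Z$.

One might expect something simpler here. For a single probability measure, countable additivity amounts to a monotone continuity axiom, which just forbids certain sequences of bets. I show that the corresponding axiom works for LPS's of length at most $\omega$ and fails at length $\omega+1$. Moreover, no better axiom of this form exists. On a countably infinite space, no Borel class of forbidden sequences characterizes the countably additive LPS's. On $[0,1]$, no class of forbidden sequences does so, Borel or not.

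Section~\ref{sec:def} gives the definitions. Section~\ref{sec:lps} relates NPS's to LPS's, and Section~\ref{sec:pop} relates them to Popper spaces. Section~\ref{sec:disc} contains some further remarks. The longer proofs are in the appendix.

\section{Lexicographic, nonstandard, and conditional probability}\label{sec:def}

Fix a nonempty set $W$ and an algebra $\F$ of subsets of $W$, called \emph{events}. Measures are finitely additive unless stated otherwise. Whenever countable additivity is at issue, $\F$ is a $\sigma$-algebra. I write $\chi_U$ for the indicator of $U$, $\delta_w$ for the point mass at $w$, and $m(X)$ for the integral of $X$ with respect to a real-valued, possibly signed, measure $m$. The natural numbers $\N$ include $0$.

\subsection{The three models}

The definitions are those of \cite{Hal}. An \emph{LPS of length $\alpha$} is a sequence $\vec\mu=(\mu_\beta:\beta<\alpha)$ of probability measures on $\F$, where $\alpha>0$ is an ordinal. It is \emph{countably additive} if each $\mu_\beta$ is. It is \emph{structured}, or an \emph{SLPS}, if there are events $A_\beta$ with $\mu_\beta(A_\beta)=1$ and $\mu_\gamma(A_\beta)=0$ for $\gamma<\beta$.

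An \emph{NPS} is given by a nonnegative, finitely additive function $\nu:\F\to\R^*$ with $\nu(W)=1$, where $\R^*$ is an ordered field containing $\R$. The standard part of a finite $a\in\R^*$ is written $\st(a)$. For a \emph{countably additive} NPS, $\R^*$ is a field of formal series $\sum_n r_n\epsilon^n$, and each coefficient of $\nu$ is a countably additive real set function. The exponents come from a possibly nonstandard model of the integers, each series has well-ordered support, and the sign of a series is that of its leading coefficient. For any ordinal $\alpha$, the model can be chosen to contain an increasing sequence of exponents $(n_\beta:\beta\le\alpha)$ with $n_0=0$.

A \emph{Popper space} consists of a nonempty family $\F'$ of nonempty events, closed under supersets in $\F$, and a probability measure $\mu(\cdot\mid U)$ with $\mu(U\mid U)=1$ for each $U\in\F'$. It is required that $V\cap U\in\F'$ whenever $\mu(V\mid U)>0$, and that $\mu(V\mid U)=\mu(V\mid U')\mu(U'\mid U)$ whenever $V\subseteq U'\subseteq U$ and $U'\in\F'$. An NPS $\nu$ induces a Popper space $\FNP(\nu)$, with
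\[
\F'=\{U:\nu(U)>0\},\qquad \mu(V\mid U)=\st\bigl(\nu(V\cap U)/\nu(U)\bigr).
\]
An SLPS $\vec\mu$ induces a Popper space $\FSP(\vec\mu)$. Here $U\in\F'$ iff some $\mu_\beta(U)$ is positive, and $\mu(\cdot\mid U)=\mu_\beta(\cdot\mid U)$ for the least such $\beta$.

\subsection{Bets and equivalence}

A \emph{bet} is a measurable function $X:W\to\R$ with finite range. Its value under an NPS $\nu$ is $E_\nu(X)=\sum_x x\,\nu(X=x)$. Write $X\preceq Y$ if $E_\nu(X)\le E_\nu(Y)$, and $X\prec Y$ if the inequality is strict. An LPS ranks bets by comparing the sequences $(\mu_\beta(X):\beta<\alpha)$ lexicographically. It is \emph{equivalent} to $\nu$, written $\nu\approx\vec\mu$, if its ranking is $\preceq$.

Finite range is needed because a general ordered field has no infinite sums. For a countably additive NPS, one may instead take bets to be bounded measurable functions with countable range, as in \cite{Hal}.%
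\footnote{In this case the exponents whose coefficient measure is not identically zero form a well-ordered set. Otherwise there would be nonzero signed measures $m_1,m_2,\ldots$ such that, for each $U$, only finitely many $m_k(U)$ are nonzero. Suitable multiples of them would contradict Nikodym's theorem that a setwise bounded family of countably additive measures is uniformly bounded. So coefficientwise integration defines a linear map $E_\nu$. It is monotone: if $X\ge0$, then at the least exponent occurring in any $\nu(X=x)$ with $x>0$, all of these series have nonnegative coefficients.}
All the results and proofs below hold under either convention.

\subsection{Scales}

For nonzero $a,b\in\R^*$, write $a\ll b$ if $a/b$ is infinitesimal, and $a\asymp b$ if neither $a\ll b$ nor $b\ll a$. If $E_\nu(X)\ne0$, the \emph{scale} of $X$ is the $\asymp$-class of $E_\nu(X)$. The scale of an event is that of its indicator. The scales of $\nu$, that is, the scales of its bets, are linearly ordered, with larger magnitudes coming \emph{earlier}.

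For each scale $s$, fix a bet $X_s\succ0$ of that scale. Let $H_s$ be the vector space of bets $X$ for which $E_\nu(X)/E_\nu(X_s)$ is finite, and define a linear functional on $H_s$ by
\[
f_s(X)=\st\bigl(E_\nu(X)/E_\nu(X_s)\bigr).
\]
If $X$ has scale $s$, then $f_s(X)$ has the sign of $E_\nu(X)$. The other members of $H_s$ are the bets that have value $0$ or a later scale, and $f_s$ vanishes on them. This is the classical decomposition of an ordered vector space \cite{HW}. Say that a probability measure $\mu$ \emph{represents} $s$ if there is a real $c>0$ such that $\mu(X)=cf_s(X)$ for all $X\in H_s$.

\begin{lemma}\label{lem:scales}
\begin{enumerate}
\item[(a)] If the scales of $\nu$ are well ordered and each scale $s$ is represented by $\mu_s$, then the LPS $(\mu_s)_s$ is equivalent to $\nu$.
\item[(b)] If $\nu\approx(\mu_\beta:\beta<\alpha)$, there is a strictly increasing map $s\mapsto\beta(s)$ from the scales into $\alpha$ such that $\mu_{\beta(s)}$ represents $s$.
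\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $E_\nu(X)=0$, then $\mu_s(X)=0$ for all $s$. If $X$ has scale $s$, then $\mu_t(X)=0$ for every earlier $t$, and $\mu_s(X)$ has the sign of $E_\nu(X)$. Apply this to differences of bets.

(b) Let $\beta=\beta(s)$ be the first index with $\mu_\beta(X_s)\ne0$; then $\mu_\beta(X_s)>0$. For $X\in H_s$ and real $\eta>0$,
\[
(f_s(X)-\eta)X_s\prec X\prec(f_s(X)+\eta)X_s.
\]
The outer two bets have expectation $0$ at all indices below $\beta$, so $X$ does too. Comparing at index $\beta$ and letting $\eta\to0$ gives $\mu_\beta(X)=f_s(X)\mu_\beta(X_s)$. If $t$ is later than $s$, taking $X=X_t$ shows that $\beta(t)>\beta(s)$.
\end{proof}

\section{Relating NPS's to LPS's}\label{sec:lps}

\begin{definition}
A sequence of bets $X_0,X_1,\ldots$ is \emph{doubling} if $0\prec X_0$ and $2X_n\preceq X_{n+1}$ for all $n$. It \emph{lies in} the scale $s$ if all its terms have scale $s$.

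A \emph{cap system} is a nonempty convex set $\C$ of functions $W\to[1,\infty)$. A bet $X$ is \emph{capped by} $\C$ if $X\le Z$ pointwise for some $Z\in\C$, and a sequence is capped by $\C$ if each of its terms is. If $\C=\{Z\}$, I say ``capped by $Z$''. The system $\C$ is \emph{ample} if, for every decreasing sequence of events $U_n$ with empty intersection and every real $r$, there are $n$ and $Z\in\C$ such that $Z\ge r$ on $U_n$.
\end{definition}

The next two lemmas supply the two directions of the characterizations.

\begin{lemma}\label{lem:stab}
Suppose that $\preceq$ is the lexicographic ranking given by a well-ordered sequence $(m_\beta)$ of signed measures, and that $0\prec X_0\preceq X_1\preceq\cdots$. Then the first index $\beta$ with $m_\beta(X_n)\ne0$ is the same for all large $n$. For these $n$, the numbers $m_\beta(X_n)$ are positive and nondecreasing. If the sequence is doubling, they tend to infinity.
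\end{lemma}

\begin{proof}
If the first index for $X_{n+1}$ were greater than that for $X_n$, we would have $X_{n+1}\prec X_n$. A nonincreasing sequence of ordinals is eventually constant. The remaining claims follow by comparing $X_n$, or $2X_n$, with $X_{n+1}$ at the eventual index.
\end{proof}

\begin{lemma}\label{lem:ext}
If no doubling sequence lying in $s$ is capped by $\C$, then $s$ is represented by a probability measure. If $\C$ is ample, this measure can be taken to be countably additive.
\end{lemma}

\begin{proof}
Let $M=\sup\{f_s(X):X\in H_s\text{ is capped by }\C\}\ge0$. If $M=\infty$, there are capped bets $X_n\in H_s$ with $f_s(X_0)>0$ and $f_s(X_{n+1})>2f_s(X_n)$, and they form a doubling sequence lying in $s$. So $M$ is finite.

For an arbitrary bet $X$, put
\[
p(X)=\inf\{t>0:X\le tZ\text{ for some }Z\in\C\}.
\]
This is finite, since bets are bounded and caps are at least $1$. It is sublinear, since $\C$ is convex, and $p(X)=0$ if $X\le0$. By the definition of $M$, we have $f_s\le Mp$ on $H_s$. The Hahn--Banach theorem extends $f_s$ to a linear functional $\phi\le Mp$ on all bets.

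If $X\ge0$, then $\phi(-X)\le Mp(-X)=0$, so $\phi$ is positive. Hence $|\phi(X)|\le\phi(1)\sup|X|$, and $\phi(1)>0$ because $\phi\ne0$. Define $\mu(U)=\phi(\chi_U)/\phi(1)$. Then $\phi(X)=\phi(1)\mu(X)$ for $X$ of finite range, and so, by uniform approximation, for every bet. Thus $\mu$ represents $s$.

If $\C$ is ample and $U_n\downarrow\emptyset$, then $p(\chi_{U_n})\to0$. Hence $\mu(U_n)\to0$, and $\mu$ is countably additive.
\end{proof}

\subsection{The finitely additive case}

\begin{theorem}\label{thm:main}
An NPS over $(W,\F)$ is equivalent to an LPS iff it has no doubling sequence capped by $1$. In that case, the least length of an equivalent LPS is the order type of its scales.
\end{theorem}

\begin{proof}
If $\nu\approx\vec\mu$ and $(X_n)$ is doubling, then $\mu_\beta(X_n)\to\infty$ for some $\beta$, by Lemma~\ref{lem:stab}. This is impossible if $X_n\le1$ for all $n$.

Conversely, suppose that no doubling sequence is capped by $1$. If the scales were not well ordered, there would be bets $X_n\succ0$ with $E_\nu(X_n)\ll E_\nu(X_{n+1})$. Multiplying each $X_n$ by a small positive real leaves its scale unchanged and makes it at most $1$. The resulting sequence is doubling, a contradiction. So the scales are well ordered. Each is represented by a probability measure, by Lemma~\ref{lem:ext} with $\C=\{1\}$. Lemma~\ref{lem:scales}(a) now gives an equivalent LPS, and Lemma~\ref{lem:scales}(b) shows that none is shorter.
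\end{proof}

\begin{example}\label{ex:hal}
In \cite[Example 4.8]{Hal}, every natural number has probability $\epsilon$. The bets $\chi_{\{1,\ldots,2^n\}}$ form a doubling sequence capped by $1$.

In \cite[Example 4.10]{Hal}, $W=\{w_1,w_2,\ldots\}$ and $\nu=m_0+\epsilon m_1$, where $m_0$ and $m_1$ are countably additive and $\nu(w_{2n})=4^{-n}-2^{1-n}\epsilon$. Let $X_n=1-4^n\chi_{\{w_{2n}\}}$, the bet of an insurer who covers $w_{2n}$ for a premium of $1$. Then $X_n\le1$ and $E_\nu(X_n)=2^{n+1}\epsilon$. By Lemma~\ref{lem:stab}, this NPS has no doubling sequence with $|X_n|\le1$. So the cap in Theorem~\ref{thm:main} cannot be replaced by a two-sided bound.
\end{example}

\begin{corollary}
Every NPS over $(W,\F)$ is equivalent to an LPS iff $\F$ is finite.
\end{corollary}

\begin{proof}
If $\F$ is finite, apply the finite-state equivalence \cite[Theorem 4.5]{Hal} to its atoms. An infinite algebra contains disjoint nonempty events $U_0,U_1,\ldots$. Put mass $2/3+\epsilon$ on a point of $U_0$, and mass $4^{-n}-2^{-n}\epsilon$ on a point of $U_n$ for $n\ge1$, adding masses coefficientwise. This defines an NPS in which $1-4^n\chi_{U_n}$ has value $2^n\epsilon$ for $n\ge1$.
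\end{proof}

\subsection{The countably additive case}

The next theorem does not assume that $\nu$ itself is countably additive, so it does not depend on how infinite sums are defined in $\R^*$.

\begin{theorem}\label{thm:ca}
Let $\nu$ be an NPS on a $\sigma$-algebra $\F$.
\begin{enumerate}
\item[(a)] $\nu$ is equivalent to a countably additive LPS iff no doubling sequence is capped by $1$ and, for each scale $s$, some ample cap system caps no doubling sequence lying in $s$.
\item[(b)] If $\nu$ has countably many scales, this holds iff some ample cap system caps no doubling sequence.
\item[(c)] If $W$ is countable and $\F=2^W$, it holds iff there is a function $Z:W\to[1,\infty)$ such that every set $\{w:Z(w)\le r\}$ is finite and no doubling sequence is capped by $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under the condition in (a), the scales are well ordered by Theorem~\ref{thm:main}, and each has a countably additive representative by Lemma~\ref{lem:ext}. Lemma~\ref{lem:scales}(a) gives the required LPS. The condition in (b) implies that in (a), since caps are at least $1$. If $Z$ is as in (c), then $\{Z\}$ is ample, since a sequence $U_n\downarrow\emptyset$ eventually misses any given finite set. This proves sufficiency in all three parts.

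For necessity, suppose that $\nu$ is equivalent to a countably additive LPS. By Lemma~\ref{lem:scales}, $\nu\approx(\mu_s)_s$, where $\mu_s$ is countably additive and represents $s$. For a countably additive probability measure $\lambda$, let $\C_\lambda$ consist of the measurable $Z:W\to[1,\infty)$ with $\lambda(Z)\le2$. This cap system is ample: if $U_n\downarrow\emptyset$ and $r>0$, it contains $1+r\chi_{U_n}$ for large $n$. A doubling sequence lying in $s$ has $f_s(X_n)\to\infty$, hence $\mu_s(X_n)\to\infty$, so it is not capped by $\C_{\mu_s}$. Together with Theorem~\ref{thm:main}, this gives (a).

For (b), let $\lambda=\sum_s c_s\mu_s$, where the $c_s$ are positive and sum to $1$. A bet $X$ capped by $\C_\lambda$ has $\mu_s(X)\le2/c_s$ for every $s$. By Lemma~\ref{lem:stab}, $\C_\lambda$ caps no doubling sequence.

For (c), fix a countable base for the norm topology of $\ell^1(W)$. The open set $\{m:m(X_s)>0\}$ contains $\mu_s$, but no $\mu_t$ with $t$ earlier than $s$. Choose a basic neighborhood of $\mu_s$ inside it. Different scales receive different basic sets, so there are only countably many scales. Take $\lambda$ as in (b), and choose finite sets $F_k\uparrow W$ with $\lambda(W\setminus F_k)\le2^{-k}$ for $k\ge1$. Then $Z=1+\sum_{k\ge1}\chi_{W\setminus F_k}$ belongs to $\C_\lambda$ and is as required.
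\end{proof}

In (a), the cap system must be allowed to depend on the scale. Let $\nu$ be equivalent to an LPS listing all the point masses on $[0,1]$, and suppose that $\C$ caps no doubling sequence. The sequence $(2^n\chi_{\{w\}})_n$ shows that $\sup_{Z\in\C}Z(w)$ is finite for each $w$. So there are distinct points $w_0,w_1,\ldots$ at which these suprema have a common bound. The events $\{w_n,w_{n+1},\ldots\}$ show that $\C$ is not ample.

\subsection{Continuity axioms and sequential tests}

Theorem~\ref{thm:main} only forbids something, while Theorem~\ref{thm:ca} also requires that suitable caps exist. Can the second condition be put in the form of the first? The natural candidate is the following version of monotone continuity (compare \cite{Vil}). It says that favorable bets cannot keep their value while their gains disappear.
\begin{itemize}
\item[MC.] There is no sequence $0\prec X_0\preceq X_1\preceq\cdots$ such that $X_n\le1$ for all $n$ and $\limsup_nX_n(w)\le0$ for all $w$.
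\end{itemize}

\begin{proposition}\label{pro:mc}
An NPS equivalent to a countably additive LPS satisfies MC. Conversely, an NPS on a $\sigma$-algebra that satisfies MC is equivalent to an LPS; if it is equivalent to one of length at most $\omega$, then it is equivalent to a countably additive one.
\end{proposition}

The bound $\omega$ turns out to be exact, and the difficulty is not specific to MC. Define a \emph{sequential test} to be a set $B$ of pairs $((X_n)_n,R)$, where $(X_n)_n$ is a sequence of bets and $R\subseteq\N\times\N$. An NPS \emph{passes} $B$ if there is no sequence of bets such that
\[
\bigl((X_n)_n,\ \{(i,j):X_i\preceq X_j\}\bigr)\in B.
\]
If $W$ is countable, the test is \emph{Borel} if it is a Borel subset of $(\R^W)^\N\times2^{\N\times\N}$. A sequence may list auxiliary bets such as $0$ and $2X_n$. Thus MC and the condition of Theorem~\ref{thm:main} are sequential tests, and they are Borel when $W$ is countable. Call a test \emph{exact} if the countably additive NPS's that pass it are precisely those that are equivalent to countably additive LPS's.

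\begin{theorem}\label{thm:count}
Let $W$ be countably infinite and $\F=2^W$. There is a countably additive NPS that satisfies MC and is equivalent to an LPS of length $\omega+1$, but not to any countably additive LPS. Moreover, no Borel sequential test is exact.
\end{theorem}

The proof assigns to each of a family of trees an NPS whose last coefficient is a negative measure, which can be thought of as a debt. The earlier coefficients allow the debt to be passed, at a discount, from a node to one of its children. The debt can be removed in a countably additive way exactly when the tree has an infinite branch. A Borel test cannot detect this property.

On uncountable spaces the restriction to Borel tests can be dropped.

\begin{theorem}\label{thm:polish}
Let $\F$ consist of the Borel subsets of an uncountable Polish space $W$. There is a countably additive NPS $\nu$ that is not equivalent to any countably additive LPS, although each countable set of bets is ranked by some countably additive LPS exactly as it is by $\nu$. Consequently, no sequential test is exact.
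\end{theorem}

These three results are proved in the appendix.

\subsection{Related Work}

The work closest in spirit to Theorem~\ref{thm:main} concerns utility rather than probability. Russell \cite{Rus} shows that preferences over countable lotteries that satisfy a countable independence axiom are represented by transfinite lexicographic sequences of bounded utilities. Russell and Isaacs \cite{RI} connect axioms of this kind with the exclusion of St.~Petersburg sequences. The idea that such an exclusion gives both well-ordering and boundedness comes from that work. However, bounded linear functionals on bets correspond to \emph{signed} measures. Example~\ref{ex:hal} shows that a lexicographic representation by signed measures need not yield an LPS. Positivity comes from the one-sided cap, through the argument of Lemma~\ref{lem:ext}, which is that of the Bauer--Namioka extension theorem \cite[V.5.4]{Sch}. A related problem, that of finding a countably additive measure in the core of a game, was studied by Kannai \cite{Kan}.

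There are also representations that cover more preferences by asking for less than an LPS. Hausner and Wendel \cite{HW} embed every totally ordered vector space in a lexicographic function space, and Pedersen and Alexander \cite{PA} represent complete coherent preferences by formal power series. Brickhill and Horsten \cite{BH} give a lexicographic representation, with levels that need not be well founded, for a class of non-Archimedean probabilities. Cruz-Sanchez \cite{CS} derives a representation with infinitely many levels from Savage-style axioms on a family of conditional preferences, one of which postulates a lexicographic rule. These results do not say when a given NPS is equivalent to a well-ordered sequence of probability measures.

\section{Relating NPS's to Popper Spaces}\label{sec:pop}

A Popper space does not by itself rank bets. As in \cite[Section 5]{Hal}, I compare it with an NPS through the SLPS that induces it. Spohn \cite{Spo} showed that $\FSP$ is a bijection between countably additive SLPS's and countably additive Popper spaces. Halpern showed that without countable additivity it is injective but not surjective. The following condition on a Popper space identifies its image.
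\begin{itemize}
\item[S1.] If $U_0\subseteq U_1\subseteq\cdots$ are in $\F'$, then there is $U\in\F'$ such that $\mu(U\mid U_n)=1$ and $\mu(U_n\mid U)>0$ for all large $n$.
\end{itemize}
A countably additive Popper space satisfies S1, with $U=\bigcup_nU_n$. The spaces of \cite[Examples 3.3 and 3.4]{Hal} violate it, with $U_n=\{0,\ldots,n\}$.

For an NPS to agree with the resulting SLPS, it must also make no distinctions finer than those recorded by conditioning. The following condition expresses this.
\begin{itemize}
\item[S2.] If $X\succ0$, then there is an event $U$ on which $X$ is positive such that $\nu(U)\asymp E_\nu(X)$.
\end{itemize}
For example, if two states have probabilities $1/2+\epsilon$ and $1/2-\epsilon$, then S2 fails for the bet $(1,-1)$.

\begin{theorem}\label{thm:pop}
\begin{enumerate}
\item[(a)] A Popper space is induced by an SLPS iff it satisfies S1.
\item[(b)] An NPS $\nu$ is equivalent to an SLPS iff $\FNP(\nu)$ satisfies S1 and $\nu$ satisfies S2.
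\item[(c)] An NPS $\nu$ is equivalent to a countably additive SLPS iff $\FNP(\nu)$ is countably additive and $\nu$ satisfies S2.
\end{enumerate}
\end{theorem}

The proof, given in the appendix, uses S1 to find an essentially largest event of each scale. Such events also drive the proof of Spohn's theorem in \cite{Hal}, and their existence is postulated in \cite{CS}. Sorting events by order of magnitude goes back to R\'enyi \cite{Ren}. In the framework of \cite{BBD}, Petri \cite{Pet} characterizes the LPS's with disjoint supports by a robustness axiom, which plays a role comparable to that of S2.

\section{Discussion}\label{sec:disc}

I close with two remarks on the scope of the results.
\begin{itemize}
\item \emph{Preferences.} Consider a complete preorder on bets that is compatible with addition and positive scaling, respects pointwise inequality, and has $0\prec1$. Every such preorder is represented by an expectation with values in an ordered field \cite{PA}. The conditions in Theorems~\ref{thm:main} and~\ref{thm:ca} depend only on the preorder. So these theorems also axiomatize lexicographic expected value on an arbitrary state space.

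\item \emph{Other index sets.} Halpern suggests considering LPS's whose index set is not well founded. Suppose that any linear order is allowed, provided that each bet with some nonzero expectation has a first one. The proof of Lemma~\ref{lem:scales} applies unchanged to such systems. With Lemma~\ref{lem:ext}, it shows that an NPS is equivalent to one of them iff no doubling sequence capped by $1$ lies in a single scale. Both sequences in Example~\ref{ex:hal} lie in a single scale, so this generalization captures neither of Halpern's examples.
\end{itemize}

\appendix
\section{Appendix: Proofs}

\subsection*{Proof of Proposition~\ref{pro:mc}}

Suppose that $\nu\approx\vec\mu$, where $\vec\mu$ is countably additive, and that $(X_n)$ violates MC. By Lemma~\ref{lem:stab}, for some $\beta$ the numbers $\mu_\beta(X_n)$ are eventually positive and nondecreasing. But $\mu_\beta(X_n)\le\mu_\beta(\max(X_n,0))\to0$ by bounded convergence, a contradiction.

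Now assume MC. If $(X_n)$ were a doubling sequence capped by $1$, then $(2^{-n}X_n)$ would violate MC. By Theorem~\ref{thm:main} and Lemma~\ref{lem:scales}, $\nu$ has a shortest equivalent LPS $\vec\mu$ in which $\mu_\beta$ represents the $\beta$th scale $s_\beta$. It suffices to show, by induction, that $\mu_k$ is countably additive for each finite index $k$.

The matrix $(\mu_l(X_{s_i}))_{l,i<k}$ is triangular with nonzero diagonal. So there are bets $Y_0,\ldots,Y_{k-1}$ such that, for $l,i<k$, $\mu_l(Y_i)$ is $1$ if $l=i$ and $0$ otherwise. Suppose that $U_n\downarrow\emptyset$ and $\mu_k(U_n)\to c>0$. Put
\[
X_n=\chi_{U_n}-\sum_{i<k}\mu_i(U_n)Y_i.
\]
By the induction hypothesis, $\mu_i(U_n)\to0$ for $i<k$. Hence the $X_n$ are uniformly bounded and tend to $0$ pointwise, and $\mu_k(X_n)\to c$. Also $\mu_i(X_n)=0$ for $i<k$. After discarding finitely many terms, we have $\mu_k(X_n)\ge c/2$ for all $n$. For small enough $\theta>0$, the bets
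\[
\theta(1-2^{-n-1})X_n/\mu_k(X_n)
\]
are all at most $1$. They tend to $0$ pointwise, their expectations vanish at indices below $k$, and their $\mu_k$-expectations are positive and strictly increasing. This contradicts MC. \qed

\subsection*{A construction of NPS's}

Theorems~\ref{thm:count} and~\ref{thm:polish} use the same construction. Let $\F$ be a $\sigma$-algebra containing the singletons. Let $(\mu_\beta:\beta<\alpha)$ be a countably additive LPS in which every point has positive mass under some $\mu_\beta$. Let $H$ be its \emph{kernel}, the space of bets $X$ with $\mu_\beta(X)=0$ for all $\beta$. Given a finite, countably additive signed measure $g$, define
\begin{equation}\label{eq:nu}
\nu=\mu_0+\sum_{0<\beta<\alpha}\epsilon^{n_\beta}(\mu_\beta-\mu_0)+\epsilon^{n_\alpha}\bigl(g-g(W)\mu_0\bigr).
\end{equation}

\begin{lemma}\label{lem:build}
This $\nu$ is a countably additive NPS, and it ranks bets lexicographically by the $\mu_\beta$ followed by $g$. If $g$ does not vanish on $H$, then $\nu$ is equivalent to a countably additive LPS iff some finite, nonnegative, countably additive measure $m$ agrees with $g$ on $H$.
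\end{lemma}

\begin{proof}
The coefficients are countably additive, and $\nu(W)=1$. If $\mu_0(X)\ne0$, it determines the sign of $E_\nu(X)$. Otherwise the remaining coefficients of $E_\nu(X)$ are the numbers $\mu_\beta(X)$ followed by $g(X)$. This gives the ranking. Every nonempty event has positive probability under some $\mu_\beta$, so $\nu$ is nonnegative.

If $g$ does not vanish on $H$, then the class of $\epsilon^{n_\alpha}$ is a scale $s$, with $H_s=H$ and with $f_s$ a positive multiple of $g$ on $H$. By Lemma~\ref{lem:scales}(b), an equivalent countably additive LPS supplies $m$. Conversely, given $m$, we have $m\ne0$, and appending $m/m(W)$ to $(\mu_\beta:\beta<\alpha)$ gives an equivalent LPS.
\end{proof}

In both applications, $H$ is specified as the common kernel of two families. One is a family $\Lambda$ of countably additive probability measures that between them give positive mass to every point. The other is a family $\Sigma$ of finitely supported signed measures. Each $\sigma\in\Sigma$ can be turned into a probability measure by adding a large enough finite positive combination of members of $\Lambda$ and normalizing. Listing the resulting measures together with $\Lambda$ gives an LPS with kernel $H$, to which Lemma~\ref{lem:build} applies.

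I also use the following standard facts \cite[14.2, 15.6, 21.10, 27.1]{Kec}. There is an analytic subset of $[0,1]$ that is not Borel. All uncountable Polish spaces are Borel isomorphic. Analytic sets are measurable for the completion of every finite Borel measure. The trees on $\N$ that have an infinite branch form a complete analytic set, and hence not a coanalytic one.

\subsection*{Proof of Theorem~\ref{thm:count}}

In this proof, $s,t,u$ denote finite sequences of natural numbers, and $t^-$ is $t$ with its last entry removed. A \emph{tree} is a set of such sequences closed under initial segments. Let $\mathcal T$ be the compact space of trees that contain all sequences of length at most $2$. Define $d_\emptyset=1$, and $d_t=4^{-(n+1)}d_{t^-}$ if the last entry of $t$ is $n$. Then $\sum_sd_s=\sum_k3^{-k}=3/2$.

Identify $W$ with a set of distinct points $a_{j,s}$ and $b_{j,s}$, where $j\in\N$ and $s$ is a finite sequence. Let $\lambda$ be the probability measure that gives each of $a_{j,s}$ and $b_{j,s}$ mass $\kappa4^{-j}d_s^2$, where $\kappa$ is a normalizing constant. Put
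\[
\sigma_{j,t}=d_{t^-}\,\delta_{b_{j,t^-}}+d_{t^-}\,\delta_{a_{j,t}}-d_t\,\delta_{b_{j,t}}\quad(t\ne\emptyset),
\qquad g=-\sum_j2^{-j}\delta_{b_{j,\emptyset}}.
\]
For $T\in\mathcal T$, let $K_T$ be the common kernel of the $\sigma_{j,t}$ with $j\in\N$ and $\emptyset\ne t\in T$. Let $H_T=\{X\in K_T:\lambda(X)=0\}$.

Enumerate all pairs $(j,t)$ with $t\ne\emptyset$ by the positive integers. For each pair, fix a probability measure obtained from $\sigma_{j,t}$ by adding a multiple of $\lambda$ and normalizing. Let $\mu^T_n$ be the measure fixed for the $n$th pair $(j,t)$ if $t\in T$, and $\lambda$ otherwise. Let $\mu_0^T=\lambda$. The LPS $(\mu_n^T:n<\omega)$ has kernel $H_T$. Define $\nu_T$ from this LPS and $g$ by~(\ref{eq:nu}).

Two computations will be needed. First, let $X\in H_T$, and let $t\in T$ have initial segments $\emptyset=t_0,t_1,\ldots,t_l=t$. Adding the equations $\sigma_{j,t_i}(X)=0$ for $i=1,\ldots,l$ gives
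\begin{equation}\label{eq:tel}
g(X)=\sum_j2^{-j}\Bigl(\sum_{i=1}^ld_{t_{i-1}}X(a_{j,t_i})-d_tX(b_{j,t})\Bigr).
\end{equation}

Second, for $s\in T$, let $A_{j,s}=\{a_{j,t}:t\in T,\ t^-=s\}$, and define the finite-range bet
\[
Y_{j,s}=\frac{\chi_{A_{j,s}}-\chi_{\{b_{j,s}\}}}{d_s}-\frac{\chi_{\{a_{j,s}\}}}{d_{s^-}},
\]
omitting the last term if $s=\emptyset$. Among the measures defining $K_T$, only the $\sigma_{j,t}$ with $t=s$ or $t^-=s$ meet the support of $Y_{j,s}$. For each of these, the integral of $Y_{j,s}$ is $1-1=0$. So $Y_{j,s}\in K_T$. Moreover,
\begin{equation}\label{eq:Y}
g(Y_{j,\emptyset})=2^{-j},\qquad g(Y_{j,s})=0\quad(s\ne\emptyset),\qquad|\lambda(Y_{j,s})|\le3\kappa4^{-j}d_s,
\end{equation}
where the last bound uses $\sum_{t^-=s}d_t^2\le d_s^2$ and $d_s\le d_{s^-}$. The bet $4Y_{1,\emptyset}-Y_{0,\emptyset}$ lies in $H_T$ and has $g$-integral $1$. Thus $g$ does not vanish on $H_T$.

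\begin{lemma}\label{lem:treeMC}
Every $\nu_T$ satisfies MC.
\end{lemma}

\begin{proof}
Suppose that $(X_i)$ violates MC, and apply Lemma~\ref{lem:stab} to $(\mu^T_0,\mu^T_1,\ldots,g)$. The eventual index cannot be finite, by bounded convergence. So for large $i$ the bets $X_i$ lie in $H_T$, and the numbers $g(X_i)$ are positive and nondecreasing. Fix such an $i$ and any $n$. Apply (\ref{eq:tel}) with $t=\langle n,k\rangle$, use $X_i\le1$, and let $k\to\infty$. Since $X_i$ is bounded and $d_{\langle n,k\rangle}\to0$, we get
\[
g(X_i)\le\sum_j2^{-j}\max\bigl(X_i(a_{j,\langle n\rangle}),0\bigr)+2d_{\langle n\rangle}.
\]
The sum tends to $0$ as $i\to\infty$. Hence $\limsup_ig(X_i)\le2d_{\langle n\rangle}$ for every $n$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:branch}
$\nu_T$ is equivalent to a countably additive LPS iff $T$ has an infinite branch.
\end{lemma}

\begin{proof}
Let $\emptyset=t_0,t_1,\ldots$ be an infinite branch. Letting $l\to\infty$ in (\ref{eq:tel}) shows that $g$ agrees on $H_T$ with the finite nonnegative measure $\sum_j\sum_{i\ge1}2^{-j}d_{t_{i-1}}\delta_{a_{j,t_i}}$. Now apply Lemma~\ref{lem:build}.

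Conversely, suppose that $T$ has no infinite branch, and that a finite, nonnegative, countably additive $m$ agrees with $g$ on $H_T$. On $K_T$, the functional $m-g$ vanishes wherever $\lambda$ does. Hence $m-g=c\lambda$ on $K_T$ for some real $c$. Fix $j$, and put $x_\emptyset=2^{-j}$ and $x_t=m(\{a_{j,t}\})/d_{t^-}$ for $\emptyset\ne t\in T$. By countable additivity, for each $s\in T$,
\[
c\lambda(Y_{j,s})=(m-g)(Y_{j,s})=\sum_{t\in T,\ t^-=s}x_t-\frac{m(\{b_{j,s}\})}{d_s}-x_s.
\]
Since $m\ge0$, it follows from (\ref{eq:Y}) that
\[
x_s\le\sum_{t\in T,\ t^-=s}x_t+3\kappa|c|4^{-j}d_s.
\]
As $T$ has no infinite branch, well-founded induction gives
\[
x_s\le3\kappa|c|4^{-j}\sum_{u\in T,\ u\supseteq s}d_u.
\]
Taking $s=\emptyset$ yields $2^{-j}\le\frac92\kappa|c|4^{-j}$. The constant $c$ does not depend on $j$, so this is false for large $j$. By Lemma~\ref{lem:build}, $\nu_T$ is not equivalent to a countably additive LPS.
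\end{proof}

For the first claim of the theorem, let $T$ consist of the sequences of length at most $2$. By Lemma~\ref{lem:treeMC} and Proposition~\ref{pro:mc}, $\nu_T$ is equivalent to an LPS. By Lemma~\ref{lem:branch}, it is not equivalent to a countably additive one. Its scales have order type at most $\omega+1$ by~(\ref{eq:nu}). Theorem~\ref{thm:main} and Proposition~\ref{pro:mc} therefore show that the least length is exactly $\omega+1$.

For the second claim, let $B$ be a Borel test. The maps $(T,X)\mapsto\mu^T_n(X)$ and $X\mapsto g(X)$ are Borel as $X$ ranges over the bounded members of $\R^W$. So the relation $E_{\nu_T}(X)\le E_{\nu_T}(Y)$ is Borel in $(T,X,Y)$. The set of $T$ for which $\nu_T$ fails $B$ is thus the projection of a Borel set, and the set of $T$ for which it passes is coanalytic. If $B$ were exact, then by Lemma~\ref{lem:branch} the trees in $\mathcal T$ with an infinite branch would form a coanalytic set. But adding all sequences of length at most $2$ to an arbitrary tree is a continuous operation that does not affect whether it has an infinite branch. The set of all trees with an infinite branch would then be coanalytic, a contradiction. \qed

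\subsection*{Proof of Theorem~\ref{thm:polish}}

Let $P=\{b\}\cup\{c_x,c'_x:x\in[0,1]\}$ be the disjoint union of a point and two copies of $[0,1]$. By Borel isomorphism, we may take $W=\N\times P$. Fix an analytic set $A\subseteq[0,1]$ that is not Borel. Let $\Lambda$ consist of the probability measures
\[
\lambda_p=\tfrac34\sum_j4^{-j}\delta_{(j,p)}\qquad(p\in P).
\]
Let $\Sigma$ consist of the following signed measures, for all $j\in\N$:
\[
\delta_{(j,b)}+2\delta_{(j,c_x)}-\delta_{(j,c'_x)}\quad(x\in A),
\qquad\delta_{(j,c_x)}-\delta_{(j,c'_x)}\quad(x\notin A).
\]
Let $H$ be the common kernel of $\Lambda$ and $\Sigma$, and let $(\mu_\beta:\beta<\alpha)$ be an LPS with kernel $H$ obtained from them as described after Lemma~\ref{lem:build}. Define $\nu$ by (\ref{eq:nu}), with $g=-\sum_j2^{-j}\delta_{(j,b)}$.

\medskip\noindent\emph{There is no equivalent countably additive LPS.}
Let $m$ be any finite, nonnegative, countably additive measure on $W$. Since $A$ is analytic, there are Borel sets $A_0\subseteq A\subseteq A_1$ such that $\N\times\{c_x,c'_x:x\in A_1\setminus A_0\}$ is $m$-null. Define a Borel function $h$ on $P$ by $h(b)=1$ and
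\[
(h(c_x),h(c'_x))=
\begin{cases}
(0,1)&\text{if }x\in A_0,\\
(-1,-1)&\text{if }x\in A_1\setminus A_0,\\
(0,0)&\text{if }x\notin A_1.
\end{cases}
\]
Then $h(b)+2h(c_x)-h(c'_x)=0$ for $x\in A$, and $h(c_x)=h(c'_x)$ for $x\notin A$. For $k\ge1$, define a finite-range bet $X_k$ by
\[
X_k(0,p)=h(p),\qquad X_k(k,p)=-4^kh(p),\qquad X_k(j,p)=0\quad(j\ne0,k).
\]
Every member of $\Lambda\cup\Sigma$ gives $X_k$ integral $0$, so $X_k\in H$. Outside an $m$-null set we have $h(p)\in\{0,1\}$, and hence $X_k\le1$. Thus $m(X_k)\le m(W)$, whereas $g(X_k)=2^k-1$. So $g$ does not vanish on $H$, and it agrees there with no such $m$. Lemma~\ref{lem:build} gives the claim.

\medskip\noindent\emph{Countable sets of bets are matched.}
Let $L$ be the linear span of a countable set of bets, and choose a countable set $D$ spanning $L\cap H$. The set
\[
S=\{x:X(j,c_x)\ne X(j,c'_x)\text{ for some }j\in\N\text{ and }X\in D\}
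\]
is Borel. It is contained in $A$, since $D\subseteq H$. As $A$ is not Borel, there is a point $x\in A\setminus S$. For this $x$, every $X\in D$ satisfies $X(j,b)+X(j,c_x)=0$ for all $j$. Hence $g$ agrees on $L\cap H$ with $m=\sum_j2^{-j}\delta_{(j,c_x)}$. Append the probability measure $m/2$ to $(\mu_\beta:\beta<\alpha)$. The resulting countably additive LPS ranks the members of $L$ as $\nu$ does: the sign of a difference outside $H$ is decided by the $\mu_\beta$, and the sign of a difference in $H$ by $m$, which agrees there with $g$.

Finally, suppose that $B$ is an exact test. Then $\nu$ fails $B$, as witnessed by some sequence $(X_n)$. Choose $m$ as above for the span of this sequence. Using $m$ in place of $g$ in (\ref{eq:nu}) gives a countably additive NPS that is equivalent to a countably additive LPS and ranks the $X_n$ as $\nu$ does. It also fails $B$, a contradiction. \qed

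\section{Appendix: Proof of Theorem~\ref{thm:pop}}

Two known facts are used. Every Popper space has the form $\FNP(\nu)$ for some NPS $\nu$ (\cite{McG}; \cite[Theorem 5.1]{Hal}). If $\nu$ is equivalent to an SLPS $\vec\mu$, then $\FNP(\nu)=\FSP(\vec\mu)$ \cite[Proposition 4.2]{Hal}.

\begin{lemma}\label{lem:top}
Suppose that $\FNP(\nu)$ satisfies S1. Then the scales of events are well ordered. For each such scale $s$, there is an event $A_s$ of scale $s$ such that no event of scale $s$ is disjoint from $A_s$. The measures $\mu_s=\mu(\cdot\mid A_s)$ form an SLPS that induces $\FNP(\nu)$.
\end{lemma}

\begin{proof}
The event $U$ in S1 has the same scale as $U_n$ for all large $n$, since both $\mu(U\mid U_n)$ and $\mu(U_n\mid U)$ are positive. Also, a finite union of non-null events has the earliest of their scales. If there were events with $0<\nu(V_0)\ll\nu(V_1)\ll\cdots$, the events $U_n=V_0\cup\cdots\cup V_n$ would all have different scales, contradicting S1. So the scales of events are well ordered.

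Fix such a scale $s$, and let $M\le\infty$ be the supremum of $f_s(\chi_V)$ over events $V$ of scale $s$. Taking finite unions, choose increasing events $U_n$ of scale $s$ with $f_s(\chi_{U_n})\to M$. Let $A_s$ be the event given by S1. It has scale $s$, and for large $n$,
\[
f_s(\chi_{A_s})\ge f_s(\chi_{A_s\cap U_n})=\mu(A_s\mid U_n)f_s(\chi_{U_n})=f_s(\chi_{U_n}).
\]
So $M$ is finite and is attained at $A_s$. If an event $V$ of scale $s$ were disjoint from $A_s$, we would have $f_s(\chi_{A_s\cup V})>M$, which is impossible.

We have $\mu_s(A_s)=1$, and $\mu_t(A_s)=0$ for $t$ earlier than $s$, so $(\mu_s)_s$ is an SLPS. If $\nu(U)=0$, then every $\mu_s(U)$ is $0$. If $U$ has scale $s$, then $\mu_t(U)=0$ for earlier $t$, and $U\setminus A_s$ is null or has a later scale. Hence $\mu_s(U)>0$, and
\[
\mu_s(V\mid U)=\st\frac{\nu(V\cap U\cap A_s)}{\nu(U\cap A_s)}=\st\frac{\nu(V\cap U)}{\nu(U)}.
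\]
Thus the SLPS induces $\FNP(\nu)$.
\end{proof}

\noindent\emph{Part (a).} Sufficiency follows from Lemma~\ref{lem:top} and the first fact above. For necessity, let the space be induced by an SLPS with associated events $A_\beta$, and let $(U_n)$ be an increasing sequence in $\F'$. The least index at which $U_n$ has positive probability is nonincreasing in $n$, so it is eventually equal to some $\beta$. Then $U=A_\beta$ satisfies S1.

\medskip\noindent\emph{Part (b).} Suppose that $\nu$ is equivalent to an SLPS $\vec\mu$ with associated events $A_\beta$. Then S1 follows from (a) and the second fact. Given $X\succ0$, let $\beta$ be the first index with $\mu_\beta(X)\ne0$, and put $U=A_\beta\cap\{w:X(w)>0\}$. Since $\mu_\beta(X)>0$, we have $\mu_\beta(U)>0$, while $\mu_\gamma(U)=0$ for $\gamma<\beta$. So $r^{-1}X\prec\chi_U\prec rX$ for large real $r$, which gives S2.

Conversely, assume S1 and S2. By S2, every scale is the scale of an event. Take $A_s$ and $\mu_s$ from Lemma~\ref{lem:top}. By Lemma~\ref{lem:scales}(a), it suffices to show that $\mu_s$ represents $s$. For every bet $X$, monotonicity of $E_\nu$ gives $X\chi_{A_s}\in H_s$. Moreover,
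\[
f_s(X\chi_{A_s})=f_s(\chi_{A_s})\,\mu_s(X),
\]
because both sides are positive linear functionals of $X$ that agree on indicators. Now let $X\in H_s$, and put $Y=X-X\chi_{A_s}\in H_s$. If $f_s(Y)\ne0$, then S2, applied to $Y$ or $-Y$, gives an event of scale $s$ on which $Y$ is nonzero. That event is disjoint from $A_s$, a contradiction. So $f_s(Y)=0$, and $f_s(X)=f_s(\chi_{A_s})\mu_s(X)$, as required.

\medskip\noindent\emph{Part (c).} A countably additive SLPS induces a countably additive Popper space, so necessity follows from (b) and the second fact. Conversely, if $\FNP(\nu)$ is countably additive, then it satisfies S1, and the measures $\mu_s=\mu(\cdot\mid A_s)$ used in (b) are countably additive. \qed

\end{document}
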